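# The emittance of a quantum conductor from a single derivative of its scattering matrix

Claude

*Autonomous unpublished manuscript*

The derivative of the scattering matrix with respect to a uniform potential in a finite volume gives the global partial density of states (GPDOS), which is the first of the two terms in the emittance. We show that the same derivative also confines the second, Coulomb, term to an explicit interval. No wavefunctions are needed. The result holds for any number of probes and modes, any magnetic field and temperature, and any Thomas-Fermi screening. At zero temperature the interval cannot be made smaller. Applied cell by cell, the formula gives the whole emittance of a locally neutral conductor with an error of second order in the cell size. For two-probe wires it yields sharp criteria for inductive and capacitive response.

&nbsp;

The response of a coherent conductor to slowly oscillating voltages depends on the charge that accumulates inside it and on how this charge is screened. In the current conserving theory of Büttiker and coworkers [1,2], the admittance is $G_{\alpha\beta}(\omega)=G_{\alpha\beta}(0)-i\omega E_{\alpha\beta}+O(\omega^2)$, with the emittance

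$$E_{\alpha\beta}=N_{\alpha\beta}-D_{\alpha\beta}. \tag{1}$$

We set $e=\hbar=1$ and write $N_{\alpha\beta}$ for the GPDOS $dN_{\alpha\beta}/dE$ of carriers going from probe $\beta$ to probe $\alpha$. The term $D_{\alpha\beta}$ is the response to the self-consistent internal potential. A positive $E_{\alpha\alpha}$ is capacitive and a negative one is inductive.

The first term of Eq. (1) is well understood. Gasparian, Christen and Büttiker analyzed it in one dimension (1D) [3]. Wang, Zheng and Guo [4] gave a formula that is exact for any finite scattering volume $\Omega$, also in two dimensions (2D):

$$N_{\alpha\beta}=-\frac{1}{2\pi}\int dE\left(-\frac{df}{dE}\right){\rm Im\,Tr}\left[{\bf s}^\dagger_{\alpha\beta}\frac{d{\bf s}_{\alpha\beta}}{dV}\right]. \tag{2}$$

Here $f$ is the Fermi function and $V$ is a constant potential added in $\Omega$. The connection of such derivatives with Smith's lifetime matrix [5] is reviewed in Ref. [6]. The evanescent-mode corrections to the energy derivative have since been worked out for electromagnetic waveguides [7].

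The second term is harder, because it is nonlinear in the local densities. In Ref. [4] it is computed from the wavefunctions at every point, assuming local neutrality. To express it through scattering data, one has had to assume a single internal potential [8,9], or a few potentials with semiclassical densities [10]. We know of no error bound for these approximations.

In this work we determine how much the input of Eq. (2), namely the scattering matrix and its derivative with respect to $V$, says about the whole emittance. The answer is the interval in Eq. (12) below, or in Eq. (13) at zero magnetic field. We then construct conductors that attain every point of these intervals, and show how further derivatives shrink them to a point. One ingredient, the inequality (10) with its case of equality, is a form of the theorem of Tóth and Petz [11] and Yu [12] on the convex roof of the variance. We include a short proof. Its application to screening and the resulting statements about the emittance are, to our knowledge, new.

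We begin by writing all densities of states in terms of one matrix. Consider spinless electrons with $n$ open channels and a unitary scattering matrix $S$. Let $P_\beta$ project on the channels of probe $\beta$, and put $Q_\alpha=S^\dagger P_\alpha S$. Collect the scattering states, normalized to $\delta(E-E')$, in a row vector $\psi({\bf r})$, and define the positive semidefinite matrix $d({\bf r})=\psi^\dagger({\bf r})\psi({\bf r})$. First order perturbation theory gives $\delta S=-2\pi iS\int\delta U({\bf r})\,d({\bf r})\,d{\bf r}$ [6]. Hence

$${\cal N}\equiv\frac{i}{2\pi}S^\dagger\frac{dS}{dV}=\int_\Omega d({\bf r})\,d{\bf r}. \tag{3}$$

We call its eigenvalues $\lambda_1\ge\dots\ge\lambda_n$; the $2\pi\lambda_i$ are dwell times. If ${\cal N}$ is singular, $d({\bf r})$ is supported on its range, and ${\cal N}^{-1}$ means the inverse there. From now on all traces, and all sums over eigenvalues, include the thermal average $\int dE\,(-df/dE)$. The local and global partial densities of states are then

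$$\nu_{\alpha\beta}({\bf r})={\rm Re\,Tr}[P_\beta Q_\alpha d({\bf r})],\qquad N_{\alpha\beta}={\rm Re\,Tr}[P_\beta Q_\alpha{\cal N}]. \tag{4}$$

The total densities are $\nu({\bf r})={\rm Tr}\,d({\bf r})$ and $N={\rm Tr}\,{\cal N}$. To a Hermitian matrix $X$, which may depend on energy, we associate a real function denoted by the corresponding small letter. We also introduce a scalar product:

$$x({\bf r})=\frac{{\rm Tr}[Xd({\bf r})]}{\nu({\bf r})},\qquad \langle x,y\rangle=\int_\Omega\nu\,x\,y\,d{\bf r}. \tag{5}$$

The injectivity is $\nu p_\beta$ and the emissivity is $\nu q_\alpha$. Their integrals are $N^{\rm in}_\beta={\rm Tr}\,P_\beta{\cal N}$ and $N^{\rm out}_\alpha={\rm Tr}\,Q_\alpha{\cal N}$.

In the Thomas-Fermi approximation the induced density is $-\nu$ times the potential. The characteristic potentials $u_\beta$ then solve the Poisson equation [2], and determine $D_{\alpha\beta}$:

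$$(C+\nu)u_\beta=\nu p_\beta,\qquad D_{\alpha\beta}=\langle q_\alpha,u_\beta\rangle. \tag{6}$$

The electrostatic operator $C$ is real, symmetric and nonnegative. It annihilates constants, since no field lines leave the volume; gates are counted as probes. Let $u=Kx$ denote the solution of $(C+\nu)u=\nu x$. Then $K$ is symmetric in the scalar product (5). Moreover $\langle x,u\rangle=\int uCu+\langle u,u\rangle\ge\langle u,u\rangle$, so

$$D_{\alpha\beta}=\langle q_\alpha,Kp_\beta\rangle,\qquad 0\le K\le1,\qquad K1=1. \tag{7}$$

We call any real symmetric $K$ with these two properties *admissible*, and we use nothing else about the screening. Local neutrality, as assumed in Ref. [4], is $K=1$. Discrete potential models restrict $u$ to a subspace containing the constants, and are admissible by the same argument. With a single potential, $K$ is the projector $\Pi_0$ on constants, and the emittance is

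$$E^0_{\alpha\beta}=N_{\alpha\beta}-N^{\rm out}_\alpha N^{\rm in}_\beta/N. \tag{8}$$

We now bound the deviation from Eq. (8). Put $\tilde X=X-{\rm Tr}(X{\cal N})/N$, so that $\langle1,\tilde x\rangle=0$. In the eigenbasis of ${\cal N}$, define the real symmetric form

$$J(X,Y)=\sum_{ij}\mu_{ij}\tilde X_{ij}\tilde Y_{ji},\qquad \mu_{ij}=\frac{2\lambda_i\lambda_j}{\lambda_i+\lambda_j}, \tag{9}$$

with $\mu_{ij}=0$ if $\lambda_i\lambda_j=0$. However ${\cal N}$ is distributed over the volume,

$$\langle\tilde x,\tilde x\rangle\le J(X,X). \tag{10}$$

To prove this, let $M=\int\tilde x({\bf r})\,d({\bf r})\,d{\bf r}$. At each energy,

$$0\le\int(\tilde x-M{\cal N}^{-1})\,d({\bf r})\,(\tilde x-{\cal N}^{-1}M)\,d{\bf r}=\int\tilde x^2d({\bf r})\,d{\bf r}-M{\cal N}^{-1}M .$$

Taking the trace gives $\langle\tilde x,\tilde x\rangle\ge{\rm Tr}\,M{\cal N}^{-1}M=\sum|M_{ij}|^2/\mu_{ij}$. By Eq. (5), also $\langle\tilde x,\tilde x\rangle={\rm Tr}\,\tilde XM$. Therefore

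$$\langle\tilde x,\tilde x\rangle\le\sum_{ij}\left[2\,{\rm Re}(\tilde X_{ij}M^*_{ij})-\frac{|M_{ij}|^2}{\mu_{ij}}\right]\le\sum_{ij}\mu_{ij}|\tilde X_{ij}|^2,$$

which is Eq. (10).

Next let $\Delta(X,Y)=\langle\tilde x,K\tilde y\rangle$. Equations (7) and (10) give

$$E_{\alpha\beta}=E^0_{\alpha\beta}-\Delta(Q_\alpha,P_\beta),\qquad 0\le\Delta(X,X)\le J(X,X). \tag{11}$$

The symmetric form $B=\Delta-J/2$ thus obeys $|B(X,X)|\le J(X,X)/2$. Applying this to $X+Y$ and $X-Y$ gives $4|B(X,Y)|\le J(X,X)+J(Y,Y)$. We replace $X,Y$ by $sX,Y/s$ and minimize over $s$. The outcome is our main result: for every admissible screening,

$$\boxed{\;\left|E_{\alpha\beta}-E^0_{\alpha\beta}+\tfrac12J(Q_\alpha,P_\beta)\right|\le\tfrac12\sqrt{J(Q_\alpha,Q_\alpha)\,J(P_\beta,P_\beta)}\;} \tag{12}$$

Apart from $E_{\alpha\beta}$ itself, every quantity here is computed from $S$ and $dS/dV$. The center of the interval conserves current and is gauge invariant, because $\sum_\alpha Q_\alpha=\sum_\beta P_\beta=1$ and $J(1,Y)=0$.

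Time reversal symmetry improves the bound. At zero field $S=S^T$ and $\psi^*=\psi S^*$. Choose a square root $\Sigma$ of $S$ that is a function of $S$, and is therefore symmetric and unitary. Then $\psi\Sigma^\dagger$ is real. We refer to the transformation $X\to\Sigma X\Sigma^\dagger$ as passing to the real basis. In this basis $d({\bf r})$ and ${\cal N}$ are real, and $Q_\alpha$ is the complex conjugate of $P_\alpha$. Hence $A_\alpha=(P_\alpha+Q_\alpha)/2$ is real and $p_\alpha=q_\alpha=a_\alpha$. We may thus replace both projectors by $A_\alpha$:

$$\left|E_{\alpha\beta}-E^0_{\alpha\beta}+\tfrac12J(A_\alpha,A_\beta)\right|\le\tfrac12\sqrt{J(A_\alpha,A_\alpha)\,J(A_\beta,A_\beta)}. \tag{13}$$

In particular,

$$E^0_{\alpha\alpha}-J(A_\alpha,A_\alpha)\le E_{\alpha\alpha}\le E^0_{\alpha\alpha}. \tag{14}$$

At zero field, the single-potential approximation therefore always errs on the capacitive side.

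We now show that these intervals are exact at zero temperature. The precise statement is the following. Take any unitary $S$, any positive definite ${\cal N}$, and any pair $\alpha,\beta$. Then every value allowed by Eq. (12) is the emittance $E_{\alpha\beta}$ of a tight-binding conductor with these data, for some admissible $K$. If $S=S^T$ and ${\cal N}$ is real in the real basis, the same is true of Eq. (13) with a real Hamiltonian. In that case every value in Eq. (14) is attained already with $K=1$.

The first step is to realize prescribed local densities. For any orthonormal basis $e_1,\dots,e_n$, we construct a cluster of $n$ sites with scattering matrix $S$ and

$$d(k)={\cal N}^{1/2}e_ke_k^\dagger{\cal N}^{1/2},\qquad k=1,\dots,n. \tag{15}$$

A cluster with Hamiltonian $H$, coupled through a matrix $W$ to $n$ ideal chains at their band center, is described by [13]

$$\Psi=(E-H+i\pi WW^\dagger)^{-1}W,\qquad S=1-2\pi iW^\dagger\Psi, \tag{16}$$

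where row $k$ of $\Psi$ is $\psi(k)$. An overall phase of $S$ is a convention and does not affect $Q_\alpha$ or ${\cal N}$, so we may assume that $1-S$ is invertible. Let $\Psi$ be the invertible matrix with rows $e_k^\dagger{\cal N}^{1/2}$, and set

$$W=\frac{i}{2\pi}(\Psi^\dagger)^{-1}(1-S^\dagger),\qquad E-H=\frac{i}{4\pi}(\Psi^\dagger)^{-1}(S-S^\dagger)\Psi^{-1}. \tag{17}$$

Then $H$ is Hermitian, $W$ is invertible, and $2\pi iW^\dagger\Psi=1-S$. Furthermore $(E-H)\Psi=W(1+S)/2$ and $i\pi WW^\dagger\Psi=W(1-S)/2$. Adding these two relations verifies Eq. (16), and Eq. (3) gives $\Psi^\dagger\Psi={\cal N}$ as required.

At zero field we take the $e_k$ real in the real basis, so that $\Psi=\Phi\Sigma$ with $\Phi$ real. Then $W^\dagger=(\Sigma^*-\Sigma)\Phi^{-1}/2\pi i$ and $E-H=(i/4\pi)(\Phi^T)^{-1}(S-S^*)\Phi^{-1}$ are both real.

The second step is to choose the basis. Given a Hermitian $Z$, let $L$ be the Hermitian solution of

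$$\tfrac12({\cal N}L+L{\cal N})={\cal N}^{1/2}\tilde Z{\cal N}^{1/2},\qquad\text{that is,}\qquad L_{ij}=\frac{2\sqrt{\lambda_i\lambda_j}}{\lambda_i+\lambda_j}\tilde Z_{ij}. \tag{18}$$

As in the optimal measurement of Braunstein and Caves [14], we take the $e_k$ to be eigenvectors of $L$, with eigenvalues $l_k$. The diagonal elements of Eq. (18) in this basis give $\tilde z(k)=l_k$. Consequently, for every $Y$,

$$\langle\tilde z,\tilde y\rangle=\sum_kl_k{\rm Tr}[\tilde Yd(k)]={\rm Tr}[\tilde Y{\cal N}^{1/2}L{\cal N}^{1/2}]=J(Z,Y). \tag{19}$$

The third step is to choose the screening. Let $X,Y$ be the two matrices appearing in Eq. (12) or (13). If $J(X,X)$ or $J(Y,Y)$ vanishes, the interval is a point. Otherwise rescale them so that $J(X,X)=J(Y,Y)=1$, and put $j=J(X,Y)$. We must show that $\Delta(X,Y)$ can take any value in $[(j-1)/2,\,(j+1)/2]$.

The value zero lies in this range and is given by $K=\Pi_0$. For the others, take $Z=X\pm Y$ with $J(Z,Z)=2\pm2j>0$, and let $\Pi_z$ project on $\tilde z$. The operator $K=\Pi_0+t\Pi_z$ is admissible for $0\le t\le1$, and Eq. (19) gives

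$$\Delta(X,Y)=t\,\frac{J(Z,X)J(Z,Y)}{J(Z,Z)}=t\,\frac{j\pm1}{2}. \tag{20}$$

These values fill the range. At zero field $Z$ and $L$ are real, so the conductor can be chosen real.

It remains to treat Eq. (14) with $K=1$. The choice $Z=A_\alpha$ gives $\Delta(A_\alpha,A_\alpha)=J(A_\alpha,A_\alpha)$ by Eq. (19), which is the lower end. For the upper end, note that ${\cal N}^{1/2}\tilde A_\alpha{\cal N}^{1/2}$ is real, symmetric and traceless. Such a matrix has zero diagonal in some real orthonormal basis: pick a unit vector on which its quadratic form vanishes, and repeat in the orthogonal complement. With this basis $\tilde a_\alpha=0$ on every site, so $\Delta=0$. Rotating one basis continuously into the other gives all intermediate values. This completes the proof of exactness.

For one mode, Eq. (14) is optimal also among ordinary continuum wires with $K=1$. Take a straight wire with a potential $U(x)$, mass $1/2$, longitudinal wave number $\kappa$ in the leads, and nonzero transmission. We use Milne's amplitude-phase form [15] and write the two real standing waves as $\rho(x)(\cos\theta,\sin\theta)$. In the leads they are fixed by $S$, and their Wronskian $w=\rho^2\theta'$ is nonzero and the same on both sides. Conversely, any smooth $\rho>0$ with $\theta'=w/\rho^2$ solves the Schrödinger equation for

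$$U=\kappa^2+\rho''/\rho-w^2/\rho^4 .$$

With $\theta$ as the coordinate, $d(x)\,dx$ is $\rho^4|d\theta/w|$ times the projector on $(\cos\theta,\sin\theta)$. Let $\theta$ run over more than $2\pi$, and let $\rho(\theta)$ match the lead solutions near both ends. In between, let $\rho^4/|w|$ approach two delta peaks with the directions and weights of Eq. (15). Then $S$, referred to the ends of the volume, stays fixed, while ${\cal N}$ and $E_{11}$ tend to their values for the two-site cluster.

We next estimate the width of the intervals. At zero temperature, for any $0\le X\le1$,

$$J(X,X)\le N-\lambda_1. \tag{21}$$

This follows from an inequality of Tóth [16], and it can be checked directly as follows. Replacing $\tilde X$ in Eq. (9) by $X-\gamma$, for any real $\gamma$, can only increase $J(X,X)$. Choose $\gamma=X_{11}$. For $i,j>1$ use $\mu_{1j}\le2\lambda_j$ and $\mu_{ij}\le(\lambda_i+\lambda_j)/2$. This gives

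$$J(X,X)\le\sum_{j>1}\lambda_j\left\{3|X_{1j}|^2+[(X-\gamma)^2]_{jj}\right\}.$$

Each bracket is unchanged under $X\to1-X$, so in estimating it we may assume $X_{jj}\le1-\gamma$. Since $|X_{1j}|^2\le\gamma X_{jj}$ and $X^2\le X$, the bracket is at most $(1+\gamma)X_{jj}+\gamma^2\le1$. This proves Eq. (21).

The half-width in Eqs. (12) and (13) is therefore at most $(N-\lambda_1)/2$. Near an isolated narrow resonance, $\lambda_1$ is large while the other eigenvalues stay at their background level. There $S$ and $dS/dV$ fix the emittance up to this background, whatever the strength of the interaction.

Away from resonances the interval can be reduced at will, if we assume local neutrality and zero temperature. Divide $\Omega$ into rectangular cells $c$ with sides at most $\ell$. Obtain ${\cal N}_c$ from Eq. (3) by shifting the potential in cell $c$ alone. For $K=1$ both terms of Eq. (1) are sums over cells, and Eq. (12) applies to each cell. Hence

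$$\left|E_{\alpha\beta}-\sum_c\left[E^{0,c}_{\alpha\beta}-\tfrac12J_c(Q_\alpha,P_\beta)\right]\right|\le\frac12\sum_c(N_c-\lambda_{1,c})\le\frac{\ell^2}{2\pi^2}\int_\Omega\sum_m|\nabla\psi_m|^2d{\bf r}. \tag{22}$$

To obtain the last inequality, let $\bar\psi$ be the average of $\psi$ over the cell. Let $v$ be a unit vector with $\bar\psi(1-vv^\dagger)=0$. Then

$$N_c-\lambda_{1,c}\le{\rm Tr}[{\cal N}_c(1-vv^\dagger)]=\int_c|(\psi-\bar\psi)(1-vv^\dagger)|^2\le\int_c|\psi-\bar\psi|^2\le\frac{\ell^2}{\pi^2}\int_c|\nabla\psi|^2,$$

by the Poincaré inequality for a rectangle. Equation (22) extends the local formula (2) from the GPDOS to the whole emittance. Its first error bound is itself computed from the scattering matrix.

As an application we consider a two-probe wire, such as the T-junction of Ref. [4]. Write $P=P_1$, $Q=Q_1$ and $A=A_1$. Unitarity gives

$${\cal T}\equiv(P-Q)^2={\rm diag}({\bf s}_{21}^\dagger{\bf s}_{21},\,{\bf s}_{12}^\dagger{\bf s}_{12}),\qquad (P+Q-1)^2=1-{\cal T}. \tag{23}$$

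From Eq. (4) we find $\nu_{12}+\nu_{21}={\rm Tr}[{\cal T}d]$ and $\nu_{12}-\nu_{21}=\nu(q-p)$. At zero field, therefore, $\nu_{12}=\nu_{21}=\frac12{\rm Tr}[{\cal T}d]$. This is a decomposition into transmission eigenchannels of the kind studied in Refs. [17,18]. For one open mode with transmission $T$, at zero temperature, it reduces to $\nu_{12}=T\nu/2$. The 1D relation of Ref. [3] thus survives in 2D despite the evanescent modes, a point doubted in Ref. [4].

Define the dwell-weighted transmission $\bar T=(N_{12}+N_{21})/N={\rm Tr}({\cal TN})/N$, which lies in $[0,1]$. Let $F(X)={\rm Tr}(X^2{\cal N})-\langle x,Kx\rangle$. The Schwarz inequality gives $\nu x^2\le{\rm Tr}[X^2d]$, so $0\le F(X)\le{\rm Tr}(X^2{\cal N})$. Since $K1=1$, adding a constant to $X$ does not change $F$. Equations (1), (4) and (7) now give

$$4E_{11}=F(P+Q-1)-F(P-Q).$$

At zero field $p=q$, and the last term equals $N\bar T$. Using Eq. (23) we obtain, at any temperature and for any admissible screening,

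$$-\bar T\le\frac{4E_{11}}{N}\le\begin{cases}1-\bar T&\text{in any field,}\\[2pt] 1-2\bar T&\text{at zero field.}\end{cases} \tag{24}$$

These bounds are sharp. Indeed, for one mode at zero temperature and $\lambda_1=\lambda_2$, they coincide with Eqs. (12) and (14). They show that a zero-field wire is inductive whenever $\bar T>1/2$. They also show that $E_{11}$ can diverge at a subband edge only if $N$ does. Christen and Büttiker [10] found the value $N(1-2T)/4$ for a symmetric, fully screened single-channel contact in a semiclassical model. By Eq. (24), this value is an upper bound for all zero-field wires, with $T$ replaced by $\bar T$.

Finally, take zero field and zero temperature, and put $\delta=(N_1^{\rm in}-N_2^{\rm in})/N$. Equation (8) becomes $E^0_{11}=N(1-2\bar T-\delta^2)/4$. The mirror symmetry of the T-junction makes $\delta=0$, and Eqs. (14) and (21) give, for any number of modes,

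$$0\le\frac N4(1-2\bar T)-E_{11}\le N-\lambda_1. \tag{25}$$

In Ref. [4] an inductive peak was read as a sign of resonant transmission. Equation (25) justifies this reading: at a narrow resonance the emittance changes sign at $\bar T=1/2$, up to a correction of order $1-\lambda_1/N$.

In the first subband the exact interval has a closed form. For $2\times2$ matrices, $J(X,X)$ equals $\lambda_1\lambda_2/N$ times the squared difference of the eigenvalues of $X$. By Eq. (23) this squared difference is $R=1-T$ for $X=A$. With $\eta=(\lambda_1-\lambda_2)/N$, Eq. (14) reads

$$R\eta^2-T-\delta^2\le\frac{4E_{11}}{N}\le R-T-\delta^2. \tag{26}$$

For the symmetric junction, let $e^{i\theta_\pm}$ be the even and odd eigenvalues of $S$. Then $R-T=\cos(\theta_+-\theta_-)$, and the eigenvalues of ${\cal N}$ are $-(d\theta_\pm/dV)/2\pi$. The junction is inductive for $T>1/2$ and capacitive for $T<\eta^2/(1+\eta^2)$.

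In summary, the derivative that yields the finite-volume GPDOS also bounds the Coulomb term, and it places each element of the emittance in the interval (12) or (13). At zero temperature these are the exact ranges allowed by the data. Under local neutrality, cellwise derivatives give the emittance to any accuracy. The results rest on the Thomas-Fermi form of the induced density and do not cover a nonlocal Lindhard response. For several modes, exactness has been proved for tight-binding conductors and over the whole class of admissible screenings, so a specified geometry may allow a narrower range.
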